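\documentclass[prl,onecolumn,amsmath,amssymb]{revtex4-2}

\newcommand{\Ma}{\mathrm{Ma}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Local theory of incompressible hydrodynamics beyond all orders in the Mach number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local equations for the fluid momentum and the grand potential reproduce
incompressible flows with an error of order $\Ma^2$. We show that no passive
system limited to acoustic rates can do better, and construct an active one that
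does. The sound speed is unchanged, and the grand potential acquires a memory,
carried by scalars which obey ordinary differential equations at each point.
With a number of scalars proportional to $\Ma^{-1/2}$, the error is
$\exp(-\mathrm{const}/\sqrt{\Ma})$. This is proved for the nonlinear equations
with no-slip walls in two and three dimensions, both for time-analytic flows on a
finite interval and for the long-time dynamics of bounded solutions under a
steady force. A lower bound on the linear response shows that the power $1/2$ is
optimal.
\end{abstract}
\maketitle

A fluid moving much more slowly than sound is usually described by the
incompressible Navier-Stokes equations (INS),
\begin{equation}
\label{INS}
\partial_t\bu+\bu\cdot\nabla\bu+\nabla P=\nu\Delta\bu+\bff,\qquad \nabla\cdot\bu=0 .
\end{equation}
Here $\bu$ is the velocity, $P$ the pressure, $\bff$ a body force and $\nu$ the
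inverse Reynolds number. The pressure solves a Poisson equation, and so responds
at once to the motion of the entire fluid. In a local description it is carried
by sound, at the speed $1/\ep$, where $\ep=\Ma$ is the Mach number. This speed
limits the time step of an explicit computation. How closely can a local system
with a given sound speed imitate (\ref{INS})?

The first local systems were the artificial compressibility equations of Chorin
and Temam \cite{Chorin,Temam69}. Ansumali, Karlin and \"Ottinger \cite{AKO} gave
the approach a thermodynamic basis. They reduced the compressible equations to a
system for the momentum $\bj$ and the grand potential variable $\Theta=P-j^2/2$.
In the units of (\ref{INS}), with a force added and a viscous term proportional to
$\nabla\nabla\cdot\bj$ omitted, their momentum equation is
\begin{equation}
\label{MOM}
\partial_t\bj+B(\bj)+\nabla\Theta=\nu\Delta\bj+\bff,\qquad
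B_\alpha(\bv,\bw)=\tfrac12\partial_\beta
(v_\alpha w_\beta+w_\alpha v_\beta+\delta_{\alpha\beta}\,\bv\cdot\bw),
\end{equation}
where $B(\bj)=B(\bj,\bj)$. It is closed by
$\partial_t\Theta=-\ep^{-2}\nabla\cdot\bj+\dots$, the dots standing for diffusive
and nonlinear terms. They found formally that (\ref{INS}) is recovered with an
error $O(\ep^2)$, and suggested that incompressible flows should be viewed as
attractors of the local system.

Later pressure equations \cite{KRLNS,Clausen,Toutant} have the same order, and
their residual dilatation is a known source of spurious dissipation \cite{RS}.
For artificial compressibility with prepared data, Mao, Xi and Zhang \cite{Mao}
have recently proved the rate $\ep^2$ on a finite time interval, in $H^1$ for the
velocity and in $L^2$ for the pressure. Algebraic rates are also known for fully
hyperbolic relaxations \cite{Huang}. Two routes lead to higher orders. Ohwada and
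Asinari \cite{OA} damp the sound waves and extrapolate between runs at different
Mach numbers. The sequential regularization of Lin \cite{Lin} and the
bootstrapping of Guermond and Minev \cite{GM}, which are closest to the present
work, reach any fixed order by correcting the pressure repeatedly. Each correction
needs another momentum equation, and the analysis of bootstrapping has mainly
concerned the linear Stokes problem. To our knowledge, neither an accuracy beyond
all orders nor the limit of the attainable accuracy has been established.

In this Letter we obtain both. In the first step, we close the single momentum
equation (\ref{MOM}) with $N$ scalar memory fields, and prove a stability estimate
which is uniform in $N$ and $\ep$. Next we show that, for $N\sim\ep^{-1/2}$, the
resulting system follows a given time-analytic flow with an error
$\exp(-\mu/\sqrt\ep)$, $\mu>0$. We then drop the preparation of the initial data,
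and show that bounded solutions become incompressible to the same accuracy by
themselves. Finally, we derive lower bounds which hold for any number of fields:
$\ep^2$ for passive systems, and $\exp(-C/\sqrt\ep)$ for all systems with bounded
amplification. The closure is a cascade of proportional-integral elements, and the
last bound uses the Poisson-integral argument of feedback theory \cite{Bode}.
Optimizing over the order is a familiar device in averaging \cite{Neishtadt}.

Let the fluid fill a bounded connected Lipschitz domain $\Omega$ in two or three
dimensions, with no-slip walls. Scalar fields have zero mean. (The same proofs
cover a periodic box, with all fields of zero mean.) We write $\|\cdot\|$ for the
$L^2$ norm, $\|\bv\|_1=\|\nabla\bv\|$ for the norm of $H^1_0$, and
$\|\cdot\|_{-1}$ for its dual. The unit of length is chosen so that
$\|\bv\|_{-1}\le\|\bv\|\le\|\bv\|_1$. We use the inequalities of Ne\v cas,
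Ladyzhenskaya and H\"older \cite{GR,TemamBook},
\begin{equation}
\label{TOOLS}
\|\theta\|\le K\|\nabla\theta\|_{-1},\qquad
\|\bv\|_{L^4}\le C\|\bv\|^{1/4}\|\bv\|_1^{3/4},\qquad
\|B(\bv,\bw)\|_{-1}\le C\|\bv\|_{L^4}\|\bw\|_{L^4},
\end{equation}
where $K\ge1$ depends only on $\Omega$. The first of them is equivalent to the
existence of a bounded right inverse $\mathcal D:L^2\to H^1_0$ of the divergence.
Constants $C$ may depend on $\Omega$, on $\nu$ and on the stated bounds for the
flow, but never on $\ep$ or $N$.

The construction is guided by the following picture. A linear local closure can be
written as $\nabla\cdot\bj=-Y(\partial_t)\Theta$, and an ordinary fluid has
$Y(s)=\ep^2s$. The sound speed fixes $Y$ only at large $s$, whereas the error is
decided at the frequencies of the flow, $s\sim1$. We would therefore like $Y$ to
have a zero of high order at $s=0$. Such a medium gives off energy at some
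frequencies. But a bounded vessel has no acoustic modes below a frequency of order
$1/\ep$, so no instability should arise if the medium absorbs energy above that
frequency. This suggests
\begin{equation}
\label{Y}
Y(s)=\ep^2(s+b)\left(\frac{s}{s+a}\right)^{N},\qquad
b=\frac{\kappa}{\ep},\qquad a=\frac{b}{4N},\qquad \kappa=\frac1{9K}.
\end{equation}
Throughout, $N\ge1$ and $a\ge\max(1,\nu)$. For small $\ep$ this allows every
$N=O(\ep^{-1/2})$.

To realize (\ref{Y}), put $y_0=\Theta$ and require
\begin{equation}
\label{CHAIN}
(\partial_t+a)y_n=\partial_ty_{n-1}\quad(n=1,\dots,N),\qquad
\ep^2(\partial_t+b)y_N+\nabla\cdot\bj=0 .
\end{equation}
In terms of the memory fields $z_n=y_{n-1}-z_n$, we arrive at the central system
of this Letter:
\begin{equation}
\label{SYS}
\begin{aligned}
\partial_t\bj+B(\bj)+\nabla\Theta&=\nu\Delta\bj+\bff,\\
\partial_t\Theta+\ep^{-2}\nabla\cdot\bj&=a\sum_{n=1}^Ny_n-b\,y_N,\\
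\partial_tz_n&=a\,y_n,\qquad y_n=\Theta-z_1-\dots-z_n .
\end{aligned}
\end{equation}
The memory terms contain no derivatives, so the sound speed is still $1/\ep$ and no
new boundary condition is needed. They also bring in no faster time scale. Indeed,
$y_n^2\le2(\Theta^2+N\sum z_k^2)$, so in the norm $(\Theta^2+N\sum z_k^2)^{1/2}$
their matrix is bounded by $[2(Na+b)^2+2(Na)^2]^{1/2}<2b$ for every $N$. Steady
solutions of (\ref{INS}) solve (\ref{SYS}) exactly, with $z_1=\Theta$ and the other
$z_n$ zero.

Solutions are understood in the weak sense, with $\bj$ locally square integrable
in time with values in $H^1_0$, and the scalars continuous in $L^2$. At fixed $\ep$
and $N$, the usual energy estimate and Gronwall's inequality show that solutions
with $\bj$ bounded in $L^4$ are unique. They also show that the linear part of
(\ref{SYS}) is well posed, with at most exponential growth, so that it can be
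solved by the Laplace transform (denoted by a hat).

We now make the above picture precise. Consider the transformed linear problem with
sources $\bg\in H^{-1}$ and $d\in L^2$,
\begin{equation}
\label{LIN}
s\bv-\nu\Delta\bv+\nabla\theta=\bg,\qquad \nabla\cdot\bv+Y(s)\theta=d,\qquad
\re s\ge-\nu/2 .
\end{equation}
In this half-plane $|s|\le|s+a|$, and hence $|(s/(s+a))^N-1|\le Na/|s|$. For
$|s|\ge b$ this gives $|Y/\ep^2-(s+b)|\le2Na=b/2$. Since $\nu\le b/4$ and
$\ep^2b=\kappa^2/b$, we obtain
\begin{equation}
\label{YB}
|Y|\le\frac{2\kappa^2}{b}\quad(|s|\le b);\qquad
\re Y\ge\frac{\kappa^2}{4b},\quad |Y|\le\frac{2\kappa^2|s|}{b^2}\quad(|s|\ge b).
\end{equation}
Testing the first equation of (\ref{LIN}) with $\bv$ gives
\begin{equation}
\label{EN}
X+\overline Y\,\|\theta\|^2=\langle\bg,\bv\rangle+\langle\theta,d\rangle,\qquad
X=s\|\bv\|^2+\nu\|\bv\|_1^2,\qquad \re X\ge\frac\nu2\|\bv\|_1^2 .
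\end{equation}
Put $m=1+\min(|s|,b)$ and $S=\|\bg\|_{-1}^2+m\|d\|^2$.

For $|s|\ge b$, the real part of (\ref{EN}), together with (\ref{YB}) and Young's
inequality, yields $\|\bv\|_1^2+\|\theta\|^2/b\le CS$. The modulus of (\ref{EN})
then gives $|s|\|\bv\|^2\le CS+|Y|\|\theta\|^2\le CS|s|/b$, that is,
$b\|\bv\|^2\le CS$.

For $|s|\le b$ we use the smallness of $Y$ in place of its sign. Let
$Q=|s|\|\bv\|^2+\nu\|\bv\|_1^2$, so that $Q\le|X|+2\nu\|\bv\|_1^2\le5|X|$. By
(\ref{TOOLS}) and (\ref{LIN}),
\[
\|\theta\|^2\le K^2\bigl(|s|\|\bv\|+\nu\|\bv\|_1+\|\bg\|_{-1}\bigr)^2
\le2K^2\bigl[(|s|+\nu)Q+\|\bg\|_{-1}^2\bigr].
\]
As $|s|+\nu\le2b$ and $40K^2\kappa^2<1/2$, we have
$5|Y|\|\theta\|^2\le Q/2+\|\bg\|_{-1}^2$. Thus (\ref{EN}) implies
\[
Q\le C\bigl(\|\bg\|_{-1}^2+\|\bg\|_{-1}Q^{1/2}+\|\theta\|\|d\|\bigr),\qquad
\|\theta\|^2\le C\bigl(mQ+\|\bg\|_{-1}^2\bigr),
\]
and so $Q\le CS$. In both cases we have found the {\it uniform stability estimate},
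\begin{equation}
\label{KEY}
m\|\bv\|^2+\|\bv\|_1^2+m^{-1}\|\theta\|^2\le C\bigl(\|\bg\|_{-1}^2+m\|d\|^2\bigr).
\end{equation}
At $s=0$, (\ref{LIN}) is the uniquely solvable Stokes problem. By (\ref{KEY}) and
the method of continuity, (\ref{LIN}) is uniquely solvable in the whole half-plane,
and the solution operator is holomorphic in $s$. By the Paley-Wiener theorem it acts
causally on functions of time. We denote by $\cR$ the map $\bg\mapsto\bv$ for
$d=0$. For $Y=0$ the second argument applies to all $s$, so that (\ref{KEY}) holds
with $m=1+|s|$. The corresponding Stokes operator is denoted by $\cR_0$.

Next, let us follow a given incompressible flow. Let $(\bu,P)$ solve (\ref{INS}) on
$[0,T]$, and let $\Theta_0$ be $P-u^2/2$ minus its mean. We assume $N\ge2$,
$\bu\in H^1(0,T;H^1_0)$ and $\Theta_0\in H^N(0,T;L^2)$, and extend
$\phi=\partial_t^N\Theta_0$ by zero for $t>T$. System (\ref{SYS}) is started from
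\begin{equation}
\label{DATA}
\bj=\bu,\qquad\Theta=\Theta_0,\qquad
y_n=\sum_{k=n}^{N-1}(-1)^{k-n}\binom{k-1}{n-1}a^{-k}\,\partial_t^k\Theta_0
\qquad\text{at }t=0 .
\end{equation}
Let $y_n^*$ solve the first $N$ equations of (\ref{CHAIN}) with these data and with
$y_0^*=\Theta_0$. Split $\Theta_0$ into its Taylor polynomial of degree $N-1$ and a
remainder. On the polynomial, $[\partial_t/(\partial_t+a)]^n$ is a finite series in
$\partial_t/a$. It produces exactly the data (\ref{DATA}), and it vanishes for
$n=N$. The remainder has the transform $s^{-N}\hat\phi$. Hence
$\hat y_N^*=(s+a)^{-N}\hat\phi$. The errors $\bv=\bj-\bu$, $\theta=\Theta-\Theta_0$
and $y_n-y_n^*$ start from zero, so $(\bv,\theta)$ solves the time-dependent form of
(\ref{LIN}) with
\begin{equation}
\label{ERR}
\bg=-2B(\bu,\bv)-B(\bv),\qquad \hat d=-\ep^2(s+b)(s+a)^{-N}\hat\phi .
\end{equation}

For $1\le\lambda\le b$ and functions vanishing at $t=0$, put
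$|\bv|_V=\|e^{-\lambda t}\partial_t\bv\|_{L^2(0,T;V)}$. By the Cauchy-Schwarz
inequality, $e^{-\lambda t}\|\bv(t)\|_V\le|\bv|_V$. Let $\delta$ be the $L^2$ norm
of $m^{1/2}s\hat d$ on the line $\re s=\lambda$. On this line $m\ge\lambda$, so
Plancherel's theorem, (\ref{KEY}) and (\ref{TOOLS}) give, for the linear problem,
\begin{equation}
\label{PL}
\lambda^{1/8}|\bv|_{L^4}+|\bv|_{H^1_0}+\ep^{1/2}|\theta|_{L^2}
\le C\bigl(|\bg|_{H^{-1}}+\delta\bigr).
\end{equation}
On the other hand, differentiating $\bg$ in (\ref{ERR}) we find
\[
|\bg|_{H^{-1}}\le C\bigl(A+e^{\lambda T}|\bv|_{L^4}\bigr)|\bv|_{L^4},\qquad
A=\sup_t\|\bu\|_{L^4}+\|\partial_t\bu\|_{L^2(0,T;L^4)},
\]
and, by bilinearity, the corresponding bound for differences. Fix $\lambda$,
independently of $\ep$ and $N$, so large that $C^2A\lambda^{-1/8}\le1/4$. For small
$\ep$ we have $\lambda\le b$. For small $\delta$, the map which sends $\bv$ to the
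solution of the linear problem with the sources (\ref{ERR}) is then a contraction of
a ball $|\bv|_{L^4}\le C\delta$. Its fixed point gives the solution of (\ref{SYS}),
and the left-hand side of (\ref{PL}) is at most $C\delta$. Finally, for $\re s>0$ we
have $|s+b|\le(b/a)|s+a|$ and $\max(|s|,a)\le|s+a|$, whence
$m^{1/2}|s|\|\hat d\|\le C\ep^{1/2}a^{1-N}\|\hat\phi\|$. We have proved our first
result.

\medskip\noindent
(I) {\it If $\ep$ and
$\delta_N=\ep^{1/2}a^{1-N}\|\partial_t^N\Theta_0\|_{L^2(0,T;L^2)}$ are below a
threshold depending only on $\Omega,\nu,T,A$, then the solution of (\ref{SYS}),
(\ref{DATA}) exists on $[0,T]$, and}
\begin{equation}
\label{RES1}
\sup_{0\le t\le T}\bigl(\|\bj-\bu\|_1+\ep^{1/2}\|\Theta-\Theta_0\|\bigr)\le C\delta_N .
\end{equation}

At fixed $N$, $\delta_N=O(\ep^{N-1/2})$. Suppose now that the flow is analytic in
time, $\|\partial_t^n\Theta_0\|_{L^2(0,T;L^2)}\le C\,n!\,\tau^{-n}$ for all $n$. In a
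smooth domain with a steady square integrable force, every strong solution has this
property on closed intervals after its initial instant \cite{FT}. Since
$N!\le2(N/2)^N$, we get $\delta_N\le C\ep^{1/2}a\,2^{-N}[4N^2\ep/(\kappa\tau)]^N$.
For the following choice of $N$ the bracket is at most $1/e$ and $a2^{-N}$ is
bounded, so that
\begin{equation}
\label{EXP}
N=\lfloor\mu/\sqrt\ep\rfloor,\quad 0<\mu\le\sqrt{\frac{\kappa\tau}{4e}}
\quad\Longrightarrow\quad
\sup_{0\le t\le T}\bigl(\|\bj-\bu\|_1+\|\Theta-\Theta_0\|\bigr)\le Ce^{-\mu/\sqrt\ep}.
\end{equation}

The data (\ref{DATA}) require a nonlocal computation at $t=0$, and the constant in
(\ref{EXP}) grows with $T$. We show next that the onset of incompressibility needs
no preparation and persists for all time. Let $\bff\in H^{-1}$ be steady, let
$N\ge1$, and consider any solution of (\ref{SYS}) with $\|\bj(t)\|_{L^4}\le R$ for
$t\ge0$. No analyticity is assumed.

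We use the norms $[\bg]_V=\sup_t\|\bg\|_{L^2(t,t+1;V)}$. Suppose that a multiplier
between Hilbert spaces is holomorphic and bounded by $L$ in the strip
$|\re s|\le\nu/2$. By Plancherel's theorem on the two edges of the strip, the
response on a unit interval to a source on another unit interval, at the distance
$l$, is at most $CLe^{-\nu l/2}$ times the source. Summing over intervals, we see
that the multiplier is bounded by $CL$ in the norms $[\cdot]$. It also preserves
local $L^2$ convergence of sequences bounded in these norms.

First we remove the initial data. Multiply all the fields by a smooth function
$\chi(t)$, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. By (\ref{CHAIN}), the
pair $(\chi\bj,\chi\Theta)$ solves the linear problem with
\[
\bg=\chi\,(\bff-B(\bj))+\chi'\bj,\qquad
\hat d=\ep^2\,\widehat{\chi'y_N}
+\ep^2\sum_{n=1}^N\frac{(s+b)\,s^{N-n}}{(s+a)^{N-n+1}}\,\widehat{\chi'z_n}.
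\]
The sources containing $\chi'$ are supported in $[0,1]$, and their multipliers are
bounded for $\re s\ge-\nu/2$. By (\ref{KEY}), their contribution to
$(\chi\bj,\chi\Theta)$ remains square integrable in time, in $H^1_0\times L^2$, after
multiplication by $e^{\nu t/2}$. The remaining source is bounded in $H^{-1}$.
Consequently $[\chi\bj]_{H^1_0}$ and $[\chi\Theta]_{L^2}$ are finite, and by
(\ref{MOM}) so is $[\partial_t(\chi\bj)]_{H^{-1}}$. By the Aubin-Lions lemma
\cite{TemamBook}, every sequence $t_k\to\infty$ has a subsequence along which
$\bj(\cdot+t_k)$ converges in $L^2_{\rm loc}(\mathbb R;L^4)$. Then $B(\bj(\cdot+t_k))$
converges in $L^2_{\rm loc}(\mathbb R;H^{-1})$, and applying $\cR$ shows that the
shifts converge in $L^2_{\rm loc}(\mathbb R;H^1_0)$. Each such {\it limit trajectory}
$\bJ$ satisfies
\begin{equation}
\label{LIM}
\bJ=\cR\,(\bff-B(\bJ)),\qquad\|\bJ(t)\|_{L^4}\le R,\qquad t\in\mathbb R .
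\end{equation}
From now on $\Theta$ denotes the scalar which accompanies $\bJ$ in the linear
problem.

Second, we show that $\bJ$ is analytic in time, uniformly in $\ep$ and $N$. The idea
is that high frequencies are slaved to low ones, as are the spatial modes in
Ref.~\cite{HR}. For $\max(1,\nu)\le\Lambda\le b$, let $\Pi$ be the convolution in
time with $G(t)=\Lambda e^{-\Lambda^2t^2/4}/\sqrt{4\pi}$. Its multiplier obeys
$|1-e^{s^2/\Lambda^2}|\le C\min(1,|s|^2/\Lambda^2)$ in the strip. By (\ref{KEY}),
$(1-\Pi)\cR$ is bounded by $C\Lambda^{-1/2}$ from $H^{-1}$ to $L^2$, and by $C$ from
$H^{-1}$ to $H^1_0$. It annihilates the steady force. Using (\ref{TOOLS}), we thus
have
\begin{equation}
\label{SLAVE}
\bJ=\Pi\bJ-(1-\Pi)\cR B(\bJ),\qquad
[(1-\Pi)\cR\,\bg]_{L^4}\le C\Lambda^{-1/8}[\bg]_{H^{-1}} .
\end{equation}
A difference quotient $D_h$ in time, applied to (\ref{SLAVE}), gives
$[D_h\bJ]_{L^4}\le\Lambda R+CR\Lambda^{-1/8}[D_h\bJ]_{L^4}$. Choosing
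$CR\Lambda^{-1/8}\le1/2$ and letting $h\to0$, we find
\[
\|\bJ\|_E\equiv[\bJ]_{L^4}+[\partial_t\bJ]_{L^4}\le R_1,
\]
where $R_1$ does not depend on $\ep$ or $N$. The norm of $E$ controls
$\sup_t\|\cdot\|_{L^4}$, so $B(\bv,\bw)$ and its time derivative are bounded in
$[\cdot]_{H^{-1}}$ by $C\|\bv\|_E\|\bw\|_E$. Therefore
$\|(1-\Pi)\cR B(\bv,\bw)\|_E\le C\Lambda^{-1/8}\|\bv\|_E\|\bw\|_E$.

Now enlarge $\Lambda$ so that $9CR_1\Lambda^{-1/8}\le1$. For small $\ep$ both choices
of $\Lambda$ are below $b$. The function $\bw_\zeta=G(\cdot+\zeta)*\bJ$ is
holomorphic in the complex shift $\zeta$, and
$\|\bw_\zeta\|_E\le e^{1/4}R_1\le2R_1$ for $|\zeta|\le1/\Lambda$. In this disc the
map $\bv\mapsto\bw_\zeta-(1-\Pi)\cR B(\bv)$ is a uniform contraction of the ball of
radius $3R_1$ in the complexification of $E$. Its fixed point is a uniform limit of
holomorphic iterates, and so is holomorphic in $\zeta$. For real $\zeta$ it equals
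$\bJ(\cdot+\zeta)$, by (\ref{SLAVE}) and uniqueness. For $n\ge1$ we conclude that
\begin{equation}
\label{AN}
\|\partial_t^n\bJ\|_E+[\partial_t^nB(\bJ)]_{H^{-1}}
+[\partial_t^n\bJ]_{H^1_0}+[\partial_t^n\Theta]_{L^2}\le C\,n!\,\Lambda^n .
\end{equation}
The first two terms are bounded by Cauchy's inequality, the third by (\ref{LIM}), and
the fourth by (\ref{MOM}) and (\ref{TOOLS}).

Third, we use the zero of $Y$. The divergence $\nabla\cdot\bJ$ is obtained from
$\partial_t^N\Theta$ by the multiplier $-\ep^2(s+b)(s+a)^{-N}$. In the strip
$|s+a|\ge a/2$ and $|s+b|\le3(b/a)|s+a|$, so this multiplier is bounded by
$\ep(2/a)^N$. Apply (\ref{AN}) with $n=N,N+1,N+2$, and use $(N+2)!\le6N^N$ and the
embedding of $H^1(0,1)$ into bounded functions. This gives
\[
\sup_t\bigl(\|\nabla\cdot\bJ\|+\|\partial_t\nabla\cdot\bJ\|\bigr)
\le C\ep\,(2\Lambda N/a)^N=C\ep\,(C_1N^2\ep)^N,\qquad C_1=8\Lambda/\kappa .
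\]
The field $\bu=\bJ-\mathcal D\,\nabla\cdot\bJ$ is solenoidal and vanishes on the
walls. It solves (\ref{INS}) exactly with the force $\bff+\tilde\bff$, where
$\tilde\bff=B(\bu)-B(\bJ)-(\partial_t-\nu\Delta)\mathcal D\,\nabla\cdot\bJ$. This
proves our second result.

\medskip\noindent
(II) {\it Let $\bff$ be steady and $R>0$. There are $\ep_0$, $C$ and $C_1$, depending
only on $\Omega,\nu,\bff,R$, with the following property. For $\ep\le\ep_0$, every
solution of (\ref{SYS}) with $\sup_{t\ge0}\|\bj\|_{L^4}\le R$ approaches the set of
its limit trajectories. For each of them there is a solution $\bu$ of (\ref{INS}),
with a force $\bff+\tilde\bff$, such that}
\begin{equation}
\label{RES2}
\sup_{t\in\mathbb R}\bigl(\|\bJ-\bu\|_1+\|\tilde\bff\|_{-1}\bigr)
\le\eta\equiv C\ep\,(C_1N^2\ep)^N .
\end{equation}
{\it Thus $\eta=O(\ep^{N+1})$ at fixed $N$, and $\eta\le Ce^{-\mu/\sqrt\ep}$ for
$N=\lfloor\mu/\sqrt\ep\rfloor$ with $0<\mu\le(eC_1)^{-1/2}$.}
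\medskip

In two dimensions the bound $R$ can be proved, at any Reynolds number. Let all the
fields start from zero, and let the force be switched on as $\bF=\chi(t)\bff$. Denote
by $W(\bg)$ the solution of (\ref{INS}) driven from rest by a force $\bg$ which
vanishes for $t\le0$. We consider forces for which
$[\bg]_{H^{-1}}+[\partial_t\bg]_{H^{-1}}$ exceeds its value for $\bF$ by at most one.
The two-dimensional theory (\cite{TemamBook}, Ch.~III, \S3) shows that $W$ is
continuous from $L^2_{\rm loc}(H^{-1})$ to $L^2_{\rm loc}(H^1_0)$. It bounds
$[W]_{H^1_0}$ and $[\dot W]_{V'}$, where $V'$ is dual to the solenoidal part of
$H^1_0$, and it gives
\[
\frac{d}{dt}\|\dot W\|^2+\nu\|\dot W\|_1^2
\le C\|W\|_1^2\|\dot W\|^2+C\|\partial_t\bg\|_{-1}^2 .
\]
Multiply by $(t-t_0)^2$, use $\|\dot W\|^2\le\|\dot W\|_{V'}\|\dot W\|_1$, and apply
Gronwall's inequality on $[t_0,t_0+2]$. This bounds $[\dot W]_{H^1_0}$, and so
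$\|W\|_E\le R_0$ with $R_0$ depending only on $\Omega,\nu,\bF$.

We compare $\cR$ with $\cR_0$. The field $(\cR-\cR_0)\bg$ solves the Stokes problem
with no force and with $d=-Y\theta$. For $|s|\le b$, (\ref{YB}) and (\ref{KEY}) bound
its $L^2$ norm by $C\ep^{1/2}\|\bg\|_{-1}$. For $|s|\ge b$, both $\cR\bg$ and
$\cR_0\bg$ obey this bound. Hence
$[(\cR-\cR_0)\bg]_{L^4}\le C\ep^{1/8}[\bg]_{H^{-1}}$. On the set of fields which
vanish for $t\le0$ and satisfy $\|\bj\|_E\le R_0+1$, define
\[
\br=(\cR-\cR_0)(\bF-B(\bj)),\qquad
\Phi(\bj)=\br+W\bigl(\bF-B(\bj)+B(\bj-\br)\bigr).
\]
Since $\|\br\|_E\le C\ep^{1/8}$, $\Phi$ maps the set into itself for small $\ep$. In
$L^2_{\rm loc}(\mathbb R;L^4)$ the set is closed and convex, and $\Phi$ is continuous
by the continuity properties of $B$, $\cR$, $\cR_0$ and $W$ noted above. The image is
bounded in $H^1_{\rm loc}(\mathbb R;H^1_0)$, and so is relatively compact. The
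Schauder-Tychonoff theorem gives a fixed point. Because
$W(\bg)=\cR_0(\bg-B(W(\bg)))$, the fixed point obeys $\bj-\br=\cR_0(\bF-B(\bj))$,
that is, $\bj=\cR(\bF-B(\bj))$. Thus {\it in two dimensions and for small $\ep$, the
solution started from rest exists for all time, is bounded in $L^4$ uniformly in $\ep$
and $N$, and satisfies the conclusion of {\rm(II)}.}

Could another local system do better? Let us test an arbitrary model, linearized at
rest in a periodic box, with the force
$\varphi(t)\,(\bk/k)\sin(\bk\cdot\mathbf x)$ at a fixed wave vector $\bk$. This force
is a gradient, so an incompressible fluid does not move. Any momentum produced in this
mode is an error, and we write its amplitude as $H(s)\hat\varphi(s)$. We assume that
the model is stable, so that $H$ is holomorphic for $\re s>0$ (and real for real $s$).
The forces $\varphi=e^{-\tau|\omega|}\cos\omega t$ are bounded by one in the strip
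$|\operatorname{Im}t|\le\tau$. The worst sustained error for these analytic forces is
\begin{equation}
\label{ED}
\cE=\sup_\omega e^{-\tau|\omega|}|H(i\omega)| .
\end{equation}
A finite reaction time means that, at some high rate $\sigma\ge1$, the fluid still
responds mainly by its inertia:
\begin{equation}
\label{INERT}
\sigma H(\sigma)\ge1/2 .
\end{equation}
For example, let the mode obey $\dot U=\mathsf AU+\varphi\,e_1$, with any number of
components and with the momentum as the first one. The Neumann series gives
$|\sigma H(\sigma)-1|\le1/2$ for $\sigma\ge3\|\mathsf A\|$. So (\ref{INERT}) holds with
$\sigma=C/\ep$ whenever the rates of the model are at most acoustic. This includes the
system of Ref.~\cite{AKO}. It also includes (\ref{SYS}), for which
$\|\mathsf A\|\le k/\ep+\nu k^2+2b$ in the variables $(j,\ep\Theta,\ep\sqrt Nz_n)$.

Suppose first that the model is {\it passive}, $\re H\ge0$ for $\re s>0$. This is the
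frequency form of the statement that no work can be extracted from the state of rest,
and it holds for the pressure equations of
Refs.~\cite{Chorin,Temam69,AKO,KRLNS,Clausen,Toutant}. Harnack's inequality in the
half-plane gives $H(1)\ge H(\sigma)/\sigma\ge1/(2\sigma^2)$. The function
$\re H^{-1/2}$ is positive and harmonic, and it is at least $(2|H|)^{-1/2}$. It
dominates the Poisson integral of its boundary values, and the segment $|\omega|\le1$
has harmonic measure $1/2$ at $s=1$. Therefore
$H(1)^{-1/2}\ge\frac12(2e^\tau\cE)^{-1/2}$, that is, $\cE\ge e^{-\tau}H(1)/8$.

Now drop passivity, and suppose only that the acceleration is at most $M\ge1$ times the
force, $|sH(s)|\le M$ for $\re s>0$. Put $\ell=\ln(M\tau/\cE)$. We need an upper bound
on $\ell$, and may assume $\ell>0$. Since $\tau|\omega|\le e^{\tau|\omega|}$,
(\ref{ED}) gives $|\omega H(i\omega)|\le Me^{-\ell/2}$ for $|\omega|\le\ell/(4\tau)$.
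The Poisson inequality for the nonpositive subharmonic function $\ln|sH/M|$ at
$s=\sigma$, together with (\ref{INERT}), yields
\[
\ln2M\ge\frac{\ell}{\pi}\arctan\frac{\ell}{4\tau\sigma}
\ge\frac\ell4\min\Bigl(\frac{\ell}{4\tau\sigma},1\Bigr).
\]
Solving for $\ell$, we obtain our third result.

\medskip\noindent
(III) {\it Every stable model obeying (\ref{INERT}) satisfies}
\begin{align}
\cE&\ge\frac{e^{-\tau}}{16\,\sigma^2}&&\text{\it if it is passive,}\label{LOW1}\\
\cE&\ge\tau\exp\bigl(-4\sqrt{\tau\sigma\ln2M}\bigr)
&&\text{\it if $|sH|\le M$ and $\tau\sigma\ge\ln2M$.}\label{LOW2}
\end{align}

For $\sigma=C/\ep$, (\ref{LOW1}) shows that the order $\Ma^2$ of Ref.~\cite{AKO} is the
best possible for a passive medium. By (\ref{LOW2}), even an amplification $M$ growing
as a power of $1/\ep$ could gain at most a factor $\sqrt{\ln(1/\ep)}$ in the exponent.

System (\ref{SYS}) attains (\ref{LOW2}) up to the constant in the exponent. For this
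system $1/H=s+\nu k^2+k^2/Y$, with $k\ge1$. Let $\re s\ge0$, and use (\ref{YB}). For
$|s|\le b$ we have $|(s+\nu k^2)Y|\le k^2/2$, so that $|H|\le2|Y|$ and $|sH|\le1$. For
$b\le|s|\le8k^2b/\kappa^2$ we have $\re(1/H)\ge k^2\re Y/|Y|^2\ge|s|/C$. For larger
$|s|$ we have $|k^2/Y|\le|s|/2$, so that $|sH|\le2$. Hence $M$ does not depend on $\ep$
or $N$. The frequencies $|\omega|\le b$ contribute to (\ref{ED}) at most
$\sup_\omega e^{-\tau|\omega|}(|\omega|/a)^N\le[N/(\tau a)]^N$, and the others at most
$Me^{-\tau b}$. With the largest $\mu$ allowed in (\ref{EXP}), we get
$\cE\le C\exp[-\sqrt{\kappa\tau/(4e\ep)}\,]$. The exponents of the upper and the lower
bound are both proportional to $\sqrt{\tau/\Ma}$.

In summary, the $\Ma^2$ error of local hydrodynamics is a consequence of passivity,
and the limit set by the sound speed itself is exponentially smaller. We note several
consequences.

\begin{itemize}

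\item Two memory fields already give third order in (\ref{RES2}), and each further
field adds one order. There is always just one momentum equation.

\item An error $\eta$ requires a sound speed of order $\ln^2(1/\eta)$ and a number of
scalars of order $\ln(1/\eta)$. A passive system requires rates of order $\eta^{-1/2}$.

\item For (\ref{SYS}), the attractor picture proposed in Ref.~\cite{AKO} becomes a
theorem, and it applies to chaotic flows as well. Since $\bu$ in (II) is bounded in
$L^4$, the weak-strong stability estimate \cite{Serrin} shows that, on every time window
of fixed length, $\bJ$ stays within $C\eta$ in $L^2$ of a solution of (\ref{INS}) with
the unperturbed force.

\item The grand potential is the variable conjugate to the dilatation. Indeed,
$\langle B(\bj),\bj\rangle=0$ even for nonsolenoidal fields (compare \cite{EMAC}), so the
only spurious term in the kinetic energy balance is $\langle\Theta,\nabla\cdot\bj\rangle$.
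On limit trajectories this term is $O(\eta)$.

\end{itemize}

Let us finally state the limits of these results. System (\ref{SYS}) approximates
(\ref{INS}). It does not describe the $O(\Ma^2)$ compressibility of a real fluid, and for
$N\ge2$ it is not passive, as (\ref{LOW1}) requires of any system of higher order. In
three dimensions the bound $R$ in (II) is a hypothesis. Optimality is proved for the
linear response (\ref{ED}), and the best constant in the exponent is not determined. Our
constants grow with the Reynolds number and have not been optimized. We report no
simulations, so the Mach number at which the gain becomes useful in practice, and the
choice of a discretization, remain to be studied.

\end{document}
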